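\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sumzd}{\sum_{j\in\mathbb{Z}^d}}
\title[A short proof of the discrete Hardy uncertainty principle]{\textbf{A short proof of Hardy's uncertainty principle for discrete Schr\"odinger evolutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a solution to the Schr\"odinger equation on $\Z^d$, with a bounded time-dependent potential, vanishes if it has Gaussian decay at two times. A factorial weight in one variable turns one shift of the Laplacian into a creation operator and makes all the other terms bounded. The resulting Carleman inequality has a constant commutator, and it is applied without cut-off functions or log-convexity estimates. Factorial decay in a single direction turns out to be enough. In an independent section we prove by hand the log-convexity properties of the free evolution that were first obtained with computer algebra.
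\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to give a simple proof of the discrete Hardy uncertainty principle for the equation
\begin{equation}\label{eq}
\partial_tu_j=i(\Delta_du_j+V_ju_j),\qquad \Delta_du_j=\sum_{k=1}^d(u_{j+e_k}-2u_j+u_{j-e_k}),\qquad j\in\Z^d,\ t\in[0,1],
\end{equation}
where $V$ is a bounded, possibly complex, time-dependent potential.

In its dynamical form, Hardy's principle limits the Gaussian decay that a Schr\"odinger evolution on $\R^d$ can have at two times. Escauriaza, Kenig, Ponce and Vega \cite{ekpv} developed a real variable approach to it, which allows potentials and is based on log-convexity and Carleman estimates; see \cite{fm} for a survey. Fern\'andez-Bertolin carried this approach over to the lattice and proved in \cite[Theorem 4.1]{fb} that, for solutions to \eqref{eq},
\begin{equation}\label{gauss}
\sumzd e^{2\lambda|j|^2}\big(|u_j(0)|^2+|u_j(1)|^2\big)<+\infty,\quad \lambda>\tfrac12\quad\Longrightarrow\quad u\equiv0.
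\end{equation}
There, a log-convexity estimate first extends the decay to intermediate times. Then a Carleman inequality with a moving Gaussian weight, whose commutator is studied region by region, is applied to a truncation of the solution in space and time.

Two other proofs are known to us, both for decay of the type $e^{-\mu|j|\log|j|}$. Jaming, Lyubarskii, Malinnikova and Perfekt \cite{jlmp} treat $d=1$ by an energy estimate followed by two log-convexity arguments, the second of which needs careful Taylor expansions of the commutator. In the preprint version of their paper they conjecture that $\mu>1$ and one-sided decay should suffice. Fern\'andez-Bertolin and Vega \cite{fv} treat every dimension, with $\mu>\mu_0(d)$ and $\mu_0(1)=1$. Their proof, the shortest we know of, combines a lower bound on annuli, obtained from a Carleman inequality and three cut-off functions, with an upper bound given by the log-convexity estimate of \cite{fb}. For sharp results when the potential is zero or independent of time we refer to \cite{fb2,jlmp,lm}.

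Here we prove that
\begin{equation}\label{main}
\limsup_{n\to+\infty}\Big[\,n!\,\Big(\sum_{j_1=n}|u_j(t)|^2\Big)^{1/2}\Big]^{1/n}<\frac1{\sqrt8}\ \text{ for }t=0\text{ and }t=1\quad\Longrightarrow\quad u\equiv0.
\end{equation}
This contains \eqref{gauss}, for every $\lambda>0$. It also gives uniqueness for every $\mu>1$ in every dimension, with decay in one direction only.

The idea is to use the weight $\sqrt{R^nn!}$ on the half-space $n=j_1\ge0$. After conjugation, one of the two shifts in the variable $n$ has norm at most $R^{-1/2}$, so it can be treated as part of the potential, together with the Laplacian in the other variables. The remaining shift becomes an operator $W$ with $W^*W-WW^*=R$, and this identity is the only commutator computation we need. Moreover, the weight grows so slowly that a simple induction shows that all the sums converge.

The weight is that of the Fock space of Bargmann \cite{ba}, where $W$ is a multiple of the creation operator. The positive commutator method and the use of $t(1-t)$ in the exponent are taken from \cite{ekpv,fb}. Our contribution is the reduction of \eqref{eq} to this model.

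The paper is organized as follows. In Section 2 we show that factorial decay persists in time, and in Section 3 we prove the Carleman inequality and \eqref{main}. These two sections contain the whole proof and rely on no outside result. Section 4 is independent of them. There we give short proofs of the log-convexity theorems for the free evolution, \cite[Theorems 2.1--2.3]{fb}. The perturbed convexity estimates of \cite[Section 3]{fb} are not needed, and we do not revisit them.

Throughout, $V$ is measurable in $t$, and a solution is a function $u\in C([0,1],\ell^2(\Z^d))$ that satisfies \eqref{eq} in integrated form. Thus $u$ is Lipschitz in $t$, and identities involving $\partial_t$ hold almost everywhere.

\section{Factorial decay of solutions to perturbed discrete Schr\"odinger equations}

We single out the first variable. Let $X=\ell^2(\Z^{d-1})$, with $X=\mathbb{C}$ if $d=1$, and denote its norm by $|\cdot|$. For $n\in\Z$ we set
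\[
v_n(t)=\big(u_{(n,j')}(t)\big)_{j'\in\Z^{d-1}}\in X,\qquad L=4d+\|V\|_\infty.
\]
Then \eqref{eq} reads
\begin{equation}\label{eqv}
\partial_tv_n=i(v_{n-1}+v_{n+1}+Q_nv_n),\qquad \|Q_n(t)\|_{X\to X}\le L-2,
\end{equation}
where $Q_n=\Delta_{d-1}-2+V_{(n,\cdot)}$. The following lemma plays the role of the energy estimate in \cite[Section 3]{jlmp}. It is only used to see that certain series converge.

\begin{lem}\label{decay}
Assume that $\|u(t)\|_{\ell^2}\le C$ for $t\in[0,1]$ and that $|v_n(0)|\le C/n!$ for $n\ge0$. Then
\[
\sup_{k\ge n}|v_k(t)|\le C\,\frac{(1+Lt)^n}{n!},\qquad n\ge0,\ t\in[0,1].
\]
\end{lem}

\begin{proof}
The case $n=0$ is clear. If the bound holds for $n-1$ and $k\ge n$, then \eqref{eqv} gives
\[
|v_k(t)|\le\frac{C}{n!}+L\int_0^tC\,\frac{(1+Ls)^{n-1}}{(n-1)!}\,ds=C\,\frac{(1+Lt)^n}{n!}.\qedhere
\]
\end{proof}

\section{Hardy's uncertainty principle: Fock space approach}

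In this section $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the inner product of square summable sequences $f=(f_n)_{n\ge0}$ in $X$. Given $R\ge1$, we define $W$ and its formal adjoint by
\[
(Wf)_n=\sqrt{Rn}\,f_{n-1},\qquad (W^*f)_n=\sqrt{R(n+1)}\,f_{n+1},
\]
with $(Wf)_0=0$. For rapidly decreasing $f$ we have
\begin{equation}\label{ccr}
\|Wf\|^2-\|W^*f\|^2=\sum_{n\ge0}\big(R(n+1)-Rn\big)|f_n|^2=R\|f\|^2.
\end{equation}
This gives the Carleman inequality at once.

\begin{lem}\label{carleman}
Let $\kappa>0$, $\psi(t)=\kappa Rt(1-t)$ and $T=\psi'(t)+iW$. Assume that the functions $f_n:[0,1]\to X$ are Lipschitz and that $|f_n|+|\partial_tf_n|\le M^{n+1}/\sqrt{n!}$ for some $M$. Then
\[
(1-4\kappa)R\int_0^1\|f\|^2\,dt\le\int_0^1\|\partial_tf-Tf\|^2\,dt+2\Big[\Re\langle Tf,f\rangle\Big]_{t=0}^{t=1}.
\]
\end{lem}

\begin{proof}
By the bound on $f$, all the series below converge uniformly and can be differentiated term by term. Since $\psi'$ is a real scalar, \eqref{ccr} gives $\|Tf\|^2-\|T^*f\|^2=R\|f\|^2$. Hence
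\[\begin{aligned}
\|\partial_tf-Tf\|^2-\|\partial_tf+T^*f\|^2&=R\|f\|^2-2\Re\big(\langle Tf,\partial_tf\rangle+\langle T\partial_tf,f\rangle\big)\\
&=(R+2\psi'')\|f\|^2-2\frac{d}{dt}\Re\langle Tf,f\rangle.
\end{aligned}\]
As $\psi''=-2\kappa R$, it only remains to drop $\|\partial_tf+T^*f\|^2$ and integrate.
\end{proof}

We can now prove the main result.

\begin{teo}\label{hardy}
Let $u$ be a solution to \eqref{eq}, with $V$ bounded, such that
\begin{equation}\label{hyp}
\limsup_{n\to+\infty}\big(n!\,|v_n(t)|\big)^{1/n}<\frac1{\sqrt8}\qquad\text{for }t=0\text{ and }t=1.
\end{equation}
Then $u\equiv0$. In particular, \eqref{gauss} holds for every $\lambda>0$.
\end{teo}

\begin{proof}
We choose $\alpha,\kappa,C>0$ such that $2\alpha^2<\kappa<\frac14$, $\|u(t)\|_{\ell^2}\le C$ on $[0,1]$, and
\[
|v_n(0)|,\ |v_n(1)|\le C\,\frac{\alpha^n}{n!},\qquad n\ge0.
\]
For $R\ge1$, and with $\psi$ and $T$ as above, we set
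\[
f_n(t)=\sqrt{R^nn!}\;e^{\psi(t)}v_n(t),\qquad n\ge0.
\]
By Lemma \ref{decay} and \eqref{eqv}, $f$ satisfies the hypothesis of Lemma \ref{carleman}, with some $M$ depending on $R$. We estimate the two terms on the right-hand side of that lemma.

First, by \eqref{eqv},
\[
(\partial_tf-Tf)_n=i\Big(\frac{f_{n+1}}{\sqrt{R(n+1)}}+Q_nf_n\Big),\qquad n\ge1,
\]
and for $n=0$ the same formula holds with the extra term $ie^{\psi}v_{-1}$. Therefore
\[
\|\partial_tf-Tf\|\le L\|f\|+Ce^{\psi}.
\]
Second, at $t=0$ and $t=1$ we have $\psi=0$, $|\psi'|\le R/4$ and $|f_n|^2\le C^2(\alpha^2R)^n/n!$. Thus, at these two times,
\[
\|f\|^2\le C^2e^{\alpha^2R},\qquad \|Wf\|^2\le C^2R(1+\alpha^2R)e^{\alpha^2R},\qquad |\langle Tf,f\rangle|\le2C^2Re^{\alpha^2R}.
\]

Writing $Z_R=\int_0^1e^{2\psi}\,dt$, we obtain from Lemma \ref{carleman} that
\[
\big((1-4\kappa)R-2L^2\big)\int_0^1\|f\|^2\,dt\le2C^2Z_R+8C^2Re^{\alpha^2R}.
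\]
For large $R$ the factor on the left is positive. We keep only the term $n=0$ of $\|f\|^2$ and divide by $RZ_R$:
\begin{equation}\label{final}
\Big(1-4\kappa-\frac{2L^2}{R}\Big)\int_0^1|v_0(t)|^2\,\frac{e^{2\psi(t)}}{Z_R}\,dt\le\frac{2C^2}{R}+\frac{8C^2e^{\alpha^2R}}{Z_R}.
\end{equation}

Now let $R\to\infty$. Since $e^{2\psi}=e^{\kappa R/2}e^{-2\kappa R(t-1/2)^2}$, we have $Z_R\sim\sqrt{\pi/(2\kappa R)}\,e^{\kappa R/2}$, and $e^{2\psi}/Z_R$ is an approximate identity at $t=\frac12$. The left-hand side of \eqref{final} tends to $(1-4\kappa)|v_0(\frac12)|^2$, and the right-hand side tends to zero because $\alpha^2<\kappa/2$. Hence $v_0(\frac12)=0$.

Condition \eqref{hyp} is invariant under translations in $n$, so $v_n(\frac12)=0$ for every $n\in\Z$. Finally, $u(\frac12)=0$ and $\|\partial_tu\|_{\ell^2}\le L\|u\|_{\ell^2}$ imply $u\equiv0$, by Gronwall's inequality.

For the last assertion, if the sum in \eqref{gauss} is finite for some $\lambda>0$, then $|v_n(0)|+|v_n(1)|=O(e^{-\lambda n^2})$, and the upper limits in \eqref{hyp} are zero.
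\end{proof}

The factorial scale in \eqref{hyp} is the correct one. Indeed, the free solution $u_j(t)=e^{-2idt}\prod_ki^{j_k}J_{j_k}(2t-1)$, where $J_n$ is the Bessel function (see \cite{jlmp}), has both upper limits equal to $1/2$. We do not claim that the constant $1/\sqrt8$ is optimal.

\section{Log-convexity properties of the free evolution}

In this section $V=0$, and $I_n$, $K_n$ are the modified Bessel functions. The next statement collects \cite[Theorems 2.1--2.3]{fb}.

\begin{teo}\label{convex}
Let $u$ be a solution to \eqref{eq} with $V=0$. For $x,\lambda>0$, let $w_j$ be one of the weights
\[
\prod_{k=1}^dI_{j_k}(x)^{-1},\qquad\prod_{k=1}^dK_{j_k}(x),\qquad e^{\lambda|j|^2}.
\]
If $F(t)=\sum_jw_j^2|u_j(t)|^2$ is finite at $t=0$ and $t=1$, then it is finite and logarithmically convex on $[0,1]$.
\end{teo}

The difficulty lies in the first weight. As in \cite{fb}, it leads to an inequality for Bessel functions, which is verified there in three regions with the help of \textit{Mathematica}. We derive it from the recurrence relation. For $n\in\Z$ we define
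\[
\delta_n=\log\frac{I_{n-1}(x)}{I_n(x)},\qquad\sigma_n=\delta_n+\delta_{n+1},\qquad c_n=\sinh(\delta_{n+1}-\delta_n).
\]
We use the classical formulas (see \cite{wa})
\[
I_{-n}=I_n>0,\qquad x(xI_n')'=(x^2+n^2)I_n,\qquad I_{n\pm1}=I_n'\mp\frac nxI_n.
\]
They give $\delta_{1-n}=-\delta_n$, $c_{-n}=c_n$, $\sigma_{-n}=-\sigma_n$ and
\begin{equation}\label{rec}
e^{\delta_n}-e^{-\delta_{n+1}}=\frac{2n}{x}.
\end{equation}

\begin{lem}\label{bessel}
For $x>0$ and $n\in\Z$ we have $c_n>0$ and $c_{n-1}+c_{n+1}\le2c_n\cosh\sigma_n$.
\end{lem}

\begin{proof}
By symmetry we may assume $n\ge0$. Let $q_n=e^{\delta_{n+1}-\delta_n}$ and $\tau_n=1-1/q_n$, so that $2c_n=q_n-1/q_n=\tau_n(1+q_n)$. We begin with two classical identities, which follow from the formulas above:
\[
\big(x^2(I_n^2-I_{n-1}I_{n+1})\big)'=2xI_n^2,\qquad\big(x(I_nI_{n+1}'-I_n'I_{n+1})\big)'=\frac{2n+1}{x}I_nI_{n+1}.
\]
The first one gives Lommel's integral
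\[
\tau_n=\frac2{x^2}\int_0^x\frac{I_n(s)^2}{I_n(x)^2}\,s\,ds,
\]
and the second shows that $I_{n+1}/I_n$ is increasing on $(0,\infty)$. Hence $0<\tau_{n+1}\le\tau_n$, and so $0<c_{n+1}\le c_n$. This settles the case $n=0$, since $c_{-1}=c_1$. It also shows that $\delta_n$ increases with $n$, so that $\delta_n>0$ and $\sigma_{n-1}\ge0$ for $n\ge1$.

Let $n\ge1$. Taking consecutive differences in \eqref{rec},
\[
e^{\delta_n}\tau_{n-1}+e^{-\delta_n}\tau_n=\frac2x=e^{\delta_{n+1}}\tau_n+e^{-\delta_{n+1}}\tau_{n+1}.
\]
We bound $\tau_{n+1}$ by $\tau_n$ and rearrange to get
\[
\tau_{n-1}-\tau_n\le\tau_n(q_n-1)(1-e^{-\sigma_n}).
\]
Both $q_{n-1}q_n=e^{\sigma_n-\sigma_{n-1}}$ and $q_n=e^{\sigma_n-2\delta_n}$ are at most $e^{\sigma_n}$. Therefore
\[\begin{aligned}
2(c_{n-1}-c_n)&=(\tau_{n-1}-\tau_n)(1+q_{n-1}q_n)\le\tau_n(q_n-1)(e^{\sigma_n}+1)(1-e^{-\sigma_n})\\
&\le\tau_n(q_n+1)(e^{\sigma_n}-1)(1-e^{-\sigma_n})=4c_n(\cosh\sigma_n-1).
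\end{aligned}\]
Together with $c_{n+1}\le c_n$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
For $\beta\in\R^d$ let $E_\beta(t)=\sum_je^{2\beta\cdot j}|u_j(t)|^2$. The three weights grow faster than any exponential, so $E_\beta(0)<\infty$. Since $\Delta_d$ is bounded in this weighted space, $g_j=e^{\beta\cdot j}u_j$ solves a constant coefficient equation in $\ell^2$. By Plancherel's theorem,
\[
E_\beta(t)=\int_{\mathbb{T}^d}e^{tb(\xi)}|\hat g(\xi,0)|^2\,d\xi
\]
for a bounded real function $b$. Thus $E_\beta$ is log-convex, by H\"older's inequality.

For the last two weights we average in $\beta$, as in \cite[Section 3]{fb}. The formulas
\[
K_n(x)=\frac12\int_\R e^{ns-x\cosh s}\,ds,\qquad e^{\lambda n^2}=\frac1{\sqrt{4\pi\lambda}}\int_\R e^{ns-s^2/(4\lambda)}\,ds
\]
show that $w_j^2=\int e^{2\beta\cdot j}\,d\nu(\beta)$ for a positive measure $\nu$. Then $F=\int E_\beta\,d\nu$ is finite and log-convex, again by H\"older's inequality.

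We turn to the first weight. Here $|u_j(0)|+|u_j(1)|\le C\prod_kI_{j_k}(x)$. Since $\sum_nI_n(x)e^{ns}=e^{x\cosh s}$, the log-convexity of $E_\beta$ gives
\[
|u_j(t)|\le C\prod_{k=1}^de^{x\cosh\beta_k-\beta_kj_k},\qquad t\in[0,1].
\]
Fix $y>x$. We choose $\beta_k=\operatorname{sgn}(j_k)\log(2|j_k|/x)$, with $\beta_k=0$ if $j_k=0$, and use that $n!\le en(n/e)^n$ and $I_n(y)\ge(y/2)^n/n!$ for $n\ge1$. We find that
\[
f_j(t)=\frac{e^{2idt}u_j(t)}{\prod_kI_{j_k}(y)}\qquad\text{satisfies}\qquad|f_j(t)|\le C'\prod_{k=1}^d(1+|j_k|)\Big(\frac xy\Big)^{|j_k|}.
\]

From now on $\delta_n,\sigma_n,c_n$ are evaluated at $y$. We have $\partial_tf=iBf$, where
\[
B=\sum_{k=1}^dB_k,\qquad(B_kf)_j=e^{\delta_{j_k}}f_{j-e_k}+e^{-\delta_{j_k+1}}f_{j+e_k}.
\]
By \eqref{rec} the coefficients grow at most linearly, so the decay of $f$ justifies the following computations. As in \cite[Lemma 2]{ekpv}, the function $F_y=\|f\|_{\ell^2}^2$ satisfies
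\[
F_y'=\langle i(B-B^*)f,f\rangle,\qquad F_y''=\|(B-B^*)f\|^2+\|Bf\|^2-\|B^*f\|^2.
\]
By the Cauchy--Schwarz inequality, $F_y$ is log-convex provided that $\|Bf\|\ge\|B^*f\|$. Now $B_k$ commutes with $B_l^*$ for $k\ne l$, so expanding the squares gives
\[\begin{aligned}
\|Bf\|^2-\|B^*f\|^2&=4\sum_{k=1}^d\sumzd c_{j_k}\big(\cosh(\sigma_{j_k})|f_j|^2-\Re f_{j+e_k}\overline{f_{j-e_k}}\big)\\
&\ge2\sum_{k=1}^d\sumzd\big(2c_{j_k}\cosh\sigma_{j_k}-c_{j_k-1}-c_{j_k+1}\big)|f_j|^2\ge0,
\end{aligned}\]
by Lemma \ref{bessel}. In particular $F_y(t)\le F(0)^{1-t}F(1)^t$. As $y$ decreases to $x$, $F_y$ increases to $F$, which is therefore finite and log-convex.
\end{proof}

\end{document}
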